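\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lt}{lt}

\title{Initial Newton polynomial of the discriminant: a short proof of its invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{
  \begin{minipage}[t]{4.2in}{\small
   2020 {\it Mathematics Subject Classification:\/} Primary 32S15;
   Secondary 14B05.\\
   Key words and phrases: discriminant curve, Newton diagram, norm, finite mapping}
  \end{minipage}}

\begin{abstract}
Let $(f,g)\colon(\bC^2,0)\to(\bC^2,0)$ be a finite holomorphic mapping.
Gryszka, Gwo\'zdziewicz and Parusi\'nski proved that multiplying $f$ and $g$
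by units with constant term $1$ preserves the initial Newton polynomial of the
discriminant. We give a short proof based on the inverse function theorem.
It works in every dimension.
\end{abstract}

\section{Introduction}

Let $F=\sum c_{ij}u^iv^j\in\bC\{u,v\}$ be nonzero. Its \textit{Newton diagram}
$\Delta(F)$ is the smallest convex set containing the quadrants
$(i,j)+\mathbb{R}_{\geq0}^2$ with $c_{ij}\neq0$. The terms of $F$ lying on the
compact edges of $\Delta(F)$ add up to its \textit{initial Newton polynomial}.
For a \textit{weight} $w=(k,l)\in\mathbb{Z}_{>0}^2$, the \textit{initial form}
$\ini_wF$ is the sum of the nonzero terms for which $ki+lj$ is least. The
exponents of $\ini_wF$ span a compact face of $\Delta(F)$, and every compact
face arises in this way. Hence the forms $\ini_wF$ determine the initial Newton
polynomial.

Let $\phi=(f,g)\colon(\bC^2,0)\to(\bC^2,0)$ be a holomorphic germ with an
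isolated zero. Suppose that $h\in\bC\{x,y\}$ is irreducible and that $\phi$ maps
the branch $h=0$ with degree $\delta$ onto the branch with reduced equation
$H=0$. Then the \textit{direct image} of $h=0$ is the curve $H^\delta=0$. The
definition extends multiplicatively to all nonzero $h$. The
\textit{discriminant} of $\phi$ is the direct image of the curve $J=0$, where
$J=f_xg_y-f_yg_x$. Its equation is defined up to a unit, so its initial Newton
polynomial is defined up to a nonzero constant factor.

The Newton diagram of the discriminant was introduced by Teissier \cite{Te1},
who proved that it is an equisingularity invariant of $g=0$ when $f$ is a
generic linear form. Michel \cite{Mi} and Gwo\'zdziewicz \cite{Gw} showed that
in general it depends only on the equisingularity type of the pair $f=0$, $g=0$.
For $f=0$ smooth and $g$ reduced, Garc\'{\i}a Barroso, Gwo\'zdziewicz and
Lenarcik \cite{GGL} computed the initial Newton polynomial from the Kuo--Lu
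tree and studied its dependence on the equations of the two curves.
The general result, which is the subject of this note, is due to Gryszka,
Gwo\'zdziewicz and Parusi\'nski.

\begin{Theorem}[{\cite[Theorem 1.1]{GGP}}]\label{T:main}
Suppose that $f,g,\alpha,\beta\in\bC\{x,y\}$ have no constant term and that
$f$, $g$ are coprime. Then the discriminants of
$$\phi=(f,g)\qquad\mbox{and}\qquad
\tilde\phi=\bigl((1+\alpha)f,\,(1+\beta)g\bigr)$$
have the same initial Newton polynomial.
\end{Theorem}

The proof in \cite{GGP} intersects the discriminant with test curves and
converts the intersection numbers into Milnor numbers by a formula of
Casas-Alvero \cite{Ca}. These are compared by a case analysis on an embedded
resolution and Zariski's equisingularity criterion, and the equality of the
Newton diagrams is taken from \cite{Gw}. Garc\'{\i}a Barroso and Popescu-Pampu
\cite{GP} extended the theorem to normal surface singularities and simplified
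the test curves to binomials. Their proof uses a generalization of
Casas-Alvero's formula, A'Campo's formula, base change for discriminants, and a
theorem of Delgado and Maugendre \cite{DM} on special members of pencils.

Our proof uses none of these results. The discriminant is the product of the
values of $J$ on a fiber of $\phi$. We parametrize the fibers over the points
$(t^kz_1,t^lz_2)$ holomorphically in $(t,z)$. On each sheet $\tilde\phi$ differs
from $\phi$ by a change of the parameter $z$ which is the identity for $t=0$.
Such a change does not affect lowest order terms in $t$, so the two products
have the same lowest order term, factor by factor.

The two lemmas we need are classical, and we include their proofs. The first
identifies direct images with norms; compare \cite[Proposition~1.4]{Fu},
\cite{Te2} and \cite[Section~10]{GP}. The second is a form of Puiseux's theorem
with parameters (see for instance \cite{PP}), with its usual proof by monodromy.
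Working with one weight at a time follows \cite{GGP}, and substituting arcs with
a variable leading coefficient is familiar from \cite{KL,GGL}. What we add is
the comparison of sheets just described.

The note is organized as follows. Section~\ref{S:norm} recalls the norm formula.
Section~\ref{S:key} contains the parametrization of the fibers and the proof of
Theorem~\ref{T:main}. In Section~\ref{S:cor} we treat arbitrary units and
mappings in $n$ variables.

%--------------------------------------------------
\section{The norm formula}\label{S:norm}

Let $\phi=(f,g)$ have an isolated zero, and put $d=\dim_\bC\bC\{x,y\}/(f,g)$.
The \textit{local algebra} of a point $p\in\phi^{-1}(q)$ is
$\mathcal{O}_p/(f-q_1,g-q_2)$, and its dimension is the \textit{multiplicity}
of $p$. We use two textbook facts on finite mappings; see \cite[\S5]{AGV} and
\cite[Appendices C and D]{MN}.

\begin{itemize}
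\item[(a)] The germ $\phi$ has arbitrarily small proper representatives
$\phi\colon U\to V$ between open sets, with $\phi^{-1}(0)=\{0\}$, such that
every fiber has $d$ points counted with multiplicities. The Jacobian $J$ is not
identically zero, and $\phi$ is a $d$-sheeted covering over its regular values.
\item[(b)] Through $u=f$, $v=g$, the ring $\bC\{x,y\}$ is a free module of rank
$d$ over $A=\bC\{u,v\}$. For $q$ near $0$, a basis of this module induces a
basis of the direct sum of the local algebras of the points of $\phi^{-1}(q)$.
\end{itemize}

The \textit{norm} $N_\phi(h)\in A$ of $h\in\bC\{x,y\}$ is the determinant of
multiplication by $h$ on this free module. Since $h-h(p)$ is nilpotent in the
local algebra of $p$, we have for $q$ near $0$
\begin{equation}\label{E:norm}
N_\phi(h)(q)=\prod_{p\in\phi^{-1}(q)}h(p),
\end{equation}
where each point is repeated according to its multiplicity.

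\begin{Lemma}\label{L:norm}
For $h\neq0$, the direct image of the curve $h=0$ has the equation $N_\phi(h)=0$.
\end{Lemma}

\begin{proof}
The norm is multiplicative and sends units to units, so we may assume that $h$
is irreducible. Let $H$ and $\delta$ be as in the definition of the direct
image. By (\ref{E:norm}) the norm vanishes exactly on $H=0$, so it is a unit
times some power $H^e$. Diagonalizing the matrix of multiplication by $h$ by row
and column operations over the discrete valuation ring $A_{(H)}$, we see that
$e$ is the length of its cokernel over this ring. The cokernel is the field of
meromorphic germs on the branch $h=0$. It has dimension $\delta$ over the
residue field of $A_{(H)}$, which is the field of meromorphic germs on $H=0$.
Hence $e=\delta$.
\end{proof}

\medskip
From now on we take $D=N_\phi(J)$ as the equation of the discriminant. Thus
$D\neq0$. We choose $V$ so small that (\ref{E:norm}) holds on $V$ for $h=J$.
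The zeros of $D$ are then the critical values of $\phi$.

%--------------------------------------------------
\section{Key lemma and the proof of the theorem}\label{S:key}

Fix a weight $w=(k,l)$. Replacing $w$ by a multiple does not change initial
forms, so we assume that $d!$ divides $k$ and $l$. For $t\in\bC$ and
$z=(z_1,z_2)\in\bC^2$ write $t\cdot z=(t^kz_1,t^lz_2)$. Then for some $m\geq0$
\begin{equation}\label{E:in}
D(t\cdot z)=t^m\bigl(\ini_wD(z)+O(t)\bigr).
\end{equation}
Fix also a point $c\in\bC^2$ with $\ini_wD(c)\neq0$.

\begin{Lemma}[Key Lemma]\label{L:key}
There are holomorphic mappings $\sigma_1,\dots,\sigma_d$ from a neighborhood of
$(0,c)\in\bC\times\bC^2$ to $U$ such that $\sigma_i(0,z)=0$ and, for $t\neq0$,
the points $\sigma_1(t,z),\dots,\sigma_d(t,z)$ are distinct and form the fiber
$\phi^{-1}(t\cdot z)$.
\end{Lemma}

\begin{proof}
By (\ref{E:in}) there are a punctured disc $T^*$ centered at $0$ and a ball $B$
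centered at $c$ such that $\tau(t,z)=t\cdot z$ maps $T^*\times B$ into
$V^*=V\setminus\{D=0\}$. Over $V^*$ the mapping $\phi$ is a $d$-sheeted
covering. The fundamental group of $T^*\times B$ is generated by a circle in
$T^*\times\{c\}$. Since $d!$ divides $k$ and $l$, the image of this circle under
$\tau$ is a loop in $V^*$ traversed $d!$ times. Its monodromy is the $d!$-th
power of a permutation of $d$ points, hence trivial. Therefore $\tau$ has $d$
holomorphic lifts $\sigma_i\colon T^*\times B\to U$, whose values are distinct
at every point.

As $\phi$ is proper and $\phi^{-1}(0)=\{0\}$, the lifts tend to $0$ when
$t\to0$. By Riemann's theorem they extend holomorphically across $t=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{S:proof}

Let $\tilde J$ be the Jacobian of $\tilde\phi$ and let
$\tilde D=N_{\tilde\phi}(\tilde J)$. The components of $\phi$ and of
$\tilde\phi$ generate the same ideal, so the number $d$ is the same for both.
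It suffices to show that $\ini_w\tilde D=\ini_wD$.

All functions of $(t,z)$ below are germs at $(0,c)$. If $F=t^rG(t,z)$ with $G$
holomorphic and $G(0,z)\not\equiv0$, we call $\lt F=t^rG(0,z)$ the
\textit{leading term} of $F$. Leading terms are multiplicative.

\medskip
\textit{The change of parameter.} By Lemma~\ref{L:key} and the definition of
$\tilde\phi$,
\begin{equation}\label{E:two}
\phi(\sigma_i(t,z))=t\cdot z,\qquad
\tilde\phi(\sigma_i(t,z))=t\cdot\psi_i(t,z),
\end{equation}
where
$$\psi_i(t,z)=\bigl((1+\alpha\circ\sigma_i)z_1,\ (1+\beta\circ\sigma_i)z_2\bigr).$$
Since $\sigma_i(0,z)=0$ and $\alpha(0)=\beta(0)=0$, we have $\psi_i(0,z)=z$.
By the inverse function theorem, $(t,z)\mapsto(t,\psi_i(t,z))$ has an inverse
$(t,z)\mapsto(t,\chi_i(t,z))$ near $(0,c)$, and $\chi_i(0,z)=z$. Put
$$\tilde\sigma_i(t,z)=\sigma_i(t,\chi_i(t,z)).$$

\medskip
\textit{The fibers.} By (\ref{E:two}),
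$\tilde\phi(\tilde\sigma_i(t,z))=t\cdot z$. For $t\neq0$ the points
$\tilde\sigma_i(t,z)$ are distinct. Indeed, if
$\tilde\sigma_i(t,z)=\tilde\sigma_j(t,z)$, then applying $\phi$ gives
$\chi_i(t,z)=\chi_j(t,z)$. So $\sigma_i$ and $\sigma_j$ agree at a point with
$t\neq0$, which forces $i=j$. By (a), these $d$ points form the whole fiber
$\tilde\phi^{-1}(t\cdot z)$, each with multiplicity one. Formula (\ref{E:norm})
now gives
\begin{equation}\label{E:prod}
D(t\cdot z)=\prod_{i=1}^dJ(\sigma_i(t,z)),\qquad
\tilde D(t\cdot z)=\prod_{i=1}^d\tilde J(\tilde\sigma_i(t,z)),
\end{equation}
for $t\neq0$, and by continuity for $t=0$.

\medskip
\textit{The Jacobians.} Taking Jacobian determinants with respect to $z$ in
(\ref{E:two}), we get
$$(J\circ\sigma_i)\det\partial_z\sigma_i=t^{k+l},\qquad
(\tilde J\circ\sigma_i)\det\partial_z\sigma_i=t^{k+l}\det\partial_z\psi_i.$$
Hence $\tilde J\circ\sigma_i=(J\circ\sigma_i)\det\partial_z\psi_i$. The last
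factor equals $1$ for $t=0$, because $\psi_i(0,z)=z$. Moreover, substituting
$\chi_i(t,z)$ for $z$ does not change leading terms, because $\chi_i(0,z)=z$.
Therefore
$$\lt(\tilde J\circ\tilde\sigma_i)=\lt(\tilde J\circ\sigma_i)
=\lt(J\circ\sigma_i).$$
Multiplying over $i$ and using (\ref{E:prod}), we obtain
$\lt\tilde D(t\cdot z)=\lt D(t\cdot z)$. By (\ref{E:in}) and the same expansion
for $\tilde D$, the polynomials $\ini_w\tilde D$ and $\ini_wD$ agree near $c$,
so they are equal. Since $w$ was arbitrary, the theorem is proved.
\ \rule{0.5em}{0.5em}

%--------------------------------------------------
\section{Corollaries}\label{S:cor}

As observed in \cite{GGP}, the theorem shows that the ideals $(f)$ and $(g)$
determine the initial Newton polynomial of the discriminant up to a rescaling
of the variables. With our choice of equations this reads as follows.

\begin{Corollary}
Let $\varepsilon_1,\varepsilon_2\in\bC\{x,y\}$ be units with constant terms $a$
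and $b$. If $P(u,v)$ is the initial Newton polynomial of the discriminant of
$(f,g)$, then that of the discriminant of $(\varepsilon_1f,\varepsilon_2g)$ is
$(ab)^dP(u/a,v/b)$.
\end{Corollary}

\begin{proof}
By (\ref{E:norm}) the discriminant of $(af,bg)$ is $(ab)^dD(u/a,v/b)$. Apply the
equality of initial forms proved in Section~\ref{S:proof} to $(af,bg)$ and
$(\varepsilon_1f,\varepsilon_2g)$.
\end{proof}

\medskip
Facts (a), (b) and formula (\ref{E:norm}) hold for holomorphic germs
$(\bC^n,0)\to(\bC^n,0)$ with an isolated zero. We again call the norm of the
Jacobian the discriminant, and obtain the following corollary of the proof.

\begin{Corollary}
Let $(f_1,\dots,f_n)\colon(\bC^n,0)\to(\bC^n,0)$ have an isolated zero and let
$\alpha_1,\dots,\alpha_n$ be holomorphic germs vanishing at $0$. Let $D$ and
$\tilde D$ be the discriminants of $(f_1,\dots,f_n)$ and
$((1+\alpha_1)f_1,\dots,(1+\alpha_n)f_n)$. Then $\ini_wD=\ini_w\tilde D$ for
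every $w\in\mathbb{Z}_{>0}^n$. In particular $D$ and $\tilde D$ have the same
Newton polyhedron and the same terms on its compact faces.
\end{Corollary}

\begin{proof}
Assume that $d!$ divides every $w_j$, and put
$t\cdot z=(t^{w_1}z_1,\dots,t^{w_n}z_n)$. The arguments of Section~\ref{S:key}
apply with $z\in\bC^n$, with $(1+\alpha_j\circ\sigma_i)z_j$ as the $j$-th
component of $\psi_i$, and with $w_1+\dots+w_n$ in place of $k+l$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade, A.~N.~Varchenko,
\textit{Singularities of Differentiable Maps, Vol.~I}, Birkh\"auser, 1985.

\bibitem{Ca} E.~Casas-Alvero, \textit{Discriminant of a morphism and inverse
images of plane curve singularities}, Math. Proc. Cambridge Philos. Soc. 135
(2003), 385--394.

\bibitem{DM} F.~Delgado, H.~Maugendre, \textit{Pencils and critical loci on
normal surfaces}, Rev. Mat. Complut. 34 (2021), 691--714.

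\bibitem{Fu} W.~Fulton, \textit{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{GGL} E.~R.~Garc\'{\i}a Barroso, J.~Gwo\'zdziewicz, A.~Lenarcik,
\textit{Non-degeneracy of the discriminant}, Acta Math. Hungar. 147 (2015),
220--246; arXiv:1211.2462.

\bibitem{GP} E.~R.~Garc\'{\i}a Barroso, P.~Popescu-Pampu, \textit{A Eudoxian
study of discriminant curves associated to normal surface singularities},
arXiv:2410.21250, version of February 2026.

\bibitem{GGP} B.~Gryszka, J.~Gwo\'zdziewicz, A.~Parusi\'nski, \textit{Initial
Newton polynomial of the discriminant}, Bull. Lond. Math. Soc. 54 (2022);
arXiv:2104.08567.

\bibitem{Gw} J.~Gwo\'zdziewicz, \textit{Invariance of the Jacobian Newton
diagram}, Math. Res. Lett. 19 (2012), 377--382; arXiv:1103.3723.

\bibitem{KL} T.-C.~Kuo, Y.~C.~Lu, \textit{On analytic function germs of two
complex variables}, Topology 16 (1977), 299--310.

\bibitem{Mi} F.~Michel, \textit{Jacobian curves for normal complex surfaces},
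Contemp. Math. 475 (2008), 135--150.

\bibitem{MN} D.~Mond, J.~J.~Nu\~no-Ballesteros, \textit{Singularities of
Mappings}, Springer, 2020.

\bibitem{PP} A.~Parusi\'nski, L.~P\u{a}unescu, \textit{Arc-wise analytic
stratification, Whitney fibering conjecture and Zariski equisingularity},
Adv. Math. 309 (2017), 254--305.

\bibitem{Te1} B.~Teissier, \textit{Vari\'et\'es polaires I. Invariants polaires
des singularit\'es d'hypersurfaces}, Invent. Math. 40 (1977), 267--292.

\bibitem{Te2} B.~Teissier, \textit{The hunting of invariants in the geometry of
discriminants}, in: Real and Complex Singularities (Oslo, 1976), Sijthoff and
Noordhoff, 1977.

\end{thebibliography}

\end{document}
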